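\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{obs}
\newenvironment{fact}[1]{\begin{itemize}\refstepcounter{obs}\label{#1}\item[(\theobs)]}{\end{itemize}}

\newcommand{\Sub}{\mathsf{Sub}\,}
\newcommand{\Ker}{\mathsf{Ker}\,}
\newcommand{\Img}{\mathsf{Im}\,}
\newcommand{\Rg}{\mathsf{Rg}\,}
\newcommand{\op}{^{\ast}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\zto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\mathsf{N}(L)}

\begin{document}

\title[Completeness of the universal isomorphism theorem]{Homotopy of zigzags and completeness\\ of the universal isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

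\begin{abstract}
The homomorphism induction theorem and the universal isomorphism theorem of Goswami and Janelidze construct maps from zigzags in a noetherian form. We prove that this method is complete: if the axioms force two objects of a diagram to be isomorphic, then an isomorphism is induced by a zigzag made of the arrows of that diagram. The same is true of connecting homomorphisms, and every forced equality of induced homomorphisms follows by two elementary moves. The proof rests on a self-dual calculus of relations, in which an arbitrary zigzag induces an isomorphism of subquotients and is classified by it. This solves a problem posed by the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

The maps that occur in isomorphism theorems and in diagram lemmas are usually defined by following a path through a diagram, sometimes along the arrows and sometimes against them. Goswami and Janelidze \cite{GJ19}, continuing the work of Mac~Lane \cite{M50,M63}, found self-dual axioms under which this can be done without elements. Models of these axioms are now called \emph{noetherian forms}. They include semi-abelian categories and Grandis exact categories, and they also exist over toposes and over many algebraic and topological categories \cite{JN23,DJN26}. The homomorphism induction theorem of \cite{GJ19} decides, by chasing two subgroups, whether a given zigzag induces a homomorphism. Its corollary, the universal isomorphism theorem, does the same for isomorphisms. Further applications of the two theorems can be found in \cite{DGJ24,DGJRV}.

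These theorems leave three questions open. The first is whether the universal isomorphism theorem really gives all isomorphism theorems. The evidence for this in \cite{GJ19} consists of four classical examples, and it is conceivable that a longer argument, with many auxiliary subgroups and quotients, produces an isomorphism that no zigzag in the original diagram induces. The second is what a zigzag represents when it fails the test. It is suggested in \cite[Section~5]{GJ19} that there should be an equivalence of zigzags whose classes play the role of relations, and which gives back homomorphic relations in the concrete examples. The usual constructions of a category of relations do not apply, since a pullback of a projection along an embedding need not be a projection. The third question, raised in the same place, is that of coherence: when must two zigzags induce the same homomorphism? For exact categories, relations and coherence are well understood through the work of Puppe \cite{P62}, Tsalenko \cite{T67} and Grandis \cite{G85,G12}. We know of no earlier answer to any of the three questions for noetherian forms.

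In this paper we answer all three. We call two zigzags \emph{homotopic} when one can be turned into the other by composing arrows and by inserting or cancelling detours, where a cancellation must not affect the chasing of the smallest and the largest subgroups. We show that every zigzag, with no condition on it, induces an isomorphism between subquotients of its end nodes, and that this isomorphism classifies it up to homotopy (Theorem~\ref{thmU}). Homotopy classes form a category, which for group-like structures is the category of homomorphic relations (Theorem~\ref{thmRel}).

We then reverse the process. Given only a diagram of lattices and Galois connections, we determine when it comes from a noetherian form, and we build from it a noetherian form whose homomorphisms are homotopy classes of zigzags (Theorem~\ref{thmR}). This yields our main result, the Completeness Theorem (Theorem~\ref{thmC}). It says that whenever the axioms guarantee a homomorphism with a prescribed effect on subgroups, one application of homomorphism induction, to a zigzag in the given diagram, produces such a homomorphism. In particular, every isomorphism theorem valid in all noetherian forms is an instance of the universal one. The same construction gives a necessary and sufficient condition for coherence (Theorem~\ref{thmCoh}). In the concluding section we show that completeness fails if one asks for validity only for ordinary groups.

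\section{The language and the axioms}\label{secA}

This section recalls what we need from \cite{GJ19}. Following \cite{JN23}, by an \emph{orean form} we mean a category, whose objects and morphisms are called \emph{groups} and \emph{homomorphisms}, equipped with the following structure.
\begin{description}
\item[Axiom 1] Each group $X$ has a bounded lattice $\Sub X$ of \emph{subgroups}. Each $f\colon X\to Y$ has a direct image map $S\mapsto fS$ and an inverse image map $T\mapsto f\op T$, such that $fS\subseteq T$ if and only if $S\subseteq f\op T$. These maps depend functorially on $f$.
\end{description}
We write $\bot$ and $\top$ for the smallest and the largest subgroup, and put $\Ker f=f\op\bot$ and $\Img f=f\top$. Kernels are called \emph{normal} subgroups, and images \emph{conormal} ones. Duality reverses homomorphisms and inclusions, and interchanges direct and inverse images. An orean form is \emph{noetherian} when it satisfies four more axioms.
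\begin{description}
\item[Axiom 2] $ff\op T=T\wedge\Img f$ and $f\op fS=S\vee\Ker f$.
\item[Axiom 3] For a conormal subgroup $S$ of $X$, there is a homomorphism $\iota_S$ into $X$ with image contained in $S$, through which every such homomorphism factors uniquely. Dually, for a normal $S$ there is a homomorphism $\pi_S$ out of $X$ which is universal among those whose kernel contains $S$.
\item[Axiom 4] Every $f$ is of the form $\iota_{\Img f}\circ h\circ\pi_{\Ker f}$ with $h$ an isomorphism.
\item[Axiom 5] Normal subgroups are closed under binary joins, and conormal subgroups under binary meets.
\end{description}
Homomorphisms with the two universal properties of Axiom~3 are called \emph{embeddings} and \emph{projections}. By \cite[Section~2]{GJ19}, the following holds in a noetherian form, together with its dual.
\begin{fact}{obsEmb}
A homomorphism $m$ is an embedding if and only if $\Ker m=\bot$. It is then a monomorphism, $m\op mS=S$ for all $S$, and every $f$ with $\Img f\subseteq\Img m$ factors through $m$. An embedding is an isomorphism if and only if it is also a projection.
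\end{fact}

We write zigzags as words. Each homomorphism $f\colon X\to Y$ of an orean form gives two \emph{letters}, $f\colon X\zto Y$ and $f\op\colon Y\zto X$. A \emph{zigzag} $z\colon X\zto Y$ is a finite string of consecutive letters, read from right to left. The empty zigzag $\varnothing\colon X\zto X$ is allowed. Thus $gf$ is a zigzag of length two, while the composite $g\circ f$ is a single letter. The \emph{opposite} zigzag $z\op$ is defined by $f^{\ast\ast}=f$ and $(zw)\op=w\op z\op$. Zigzags of a large category are handled in a larger universe.

Applying the letters of $z$ one after another to a subgroup $S$ gives the subgroup $zS$ obtained by \emph{chasing}. Chasing is monotone. The subgroups
$$z\bot,\quad z\top,\quad z\op\bot,\quad z\op\top$$
will be called the \emph{bounds} of $z$, and the interval $\Rg z=[z\bot,z\top]$ of $\Sub Y$ its \emph{range}. Clearly $\Rg(zw)\subseteq\Rg z$. We say that $z$ is \emph{admissible} when $z\bot=\bot$ and $z\op\top=\top$, and \emph{biadmissible} when both $z$ and $z\op$ are admissible.

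In a noetherian form, a \emph{cosubquotient} is a zigzag $s$ all of whose letters are of the form $m$ or $e\op$, with $m$ an embedding and $e$ a projection. It presents its initial node as an iterated subquotient of its final node. From (\ref{obsEmb}) we get:
\begin{fact}{obsCos}
For a cosubquotient $s$ we have $s\op sS=S$ for all $S$. Hence $s\op\bot=\bot$ and $s\op\top=\top$.
\end{fact}

The \emph{pyramid} over a zigzag $z$ of length $k$ can be described as follows. Its base triangles replace each letter $f$ by $me$ and each letter $f\op$ by $e\op m\op$, where $f=m\circ e$ with $m$ an embedding and $e$ a projection. The result is a word $y_kx_k\cdots y_1x_1$, in which every $x_i$ is of the form $e$ or $m\op$ and every $y_i$ is of the form $m$ or $e\op$. The diamonds of the pyramid, one for each pair $i<j$, then move the $j$-th letter of the first kind past the $i$-th letter of the second kind, by the following rules.
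\begin{itemize}
\item[(P1)] Replace $em$ by $m'e'$, and $m\op e\op$ by $e'^{\ast}m'^{\ast}$, where $e\circ m=m'\circ e'$.
\item[(P2)] Replace $e_2e_1\op$ by $d_2\op d_1$, where $d_1\circ e_1=d_2\circ e_2$ has kernel $\Ker e_1\vee\Ker e_2$.
\item[(P3)] Replace $m_2\op m_1$ by $n_2n_1\op$, where $m_1\circ n_1=m_2\circ n_2$ has image $\Img m_1\wedge\Img m_2$.
\end{itemize}
Here the $d$'s and $e$'s are projections, and the $m$'s and $n$'s are embeddings. The squares in (P2) are pushouts and those in (P3) are pullbacks. The process ends with the \emph{principal horizontal zigzag} $ts\op$, where $s$ and $t$ are cosubquotients. By \cite[Section~3]{GJ19}:
\begin{fact}{obsPyr}
None of these replacements changes the chasing of subgroups in either direction.
\end{fact}
Suppose that in every letter $f\op$ of $ts\op$ the homomorphism $f$ is an isomorphism. Replacing these letters by the inverses $f^{-1}$ and composing, we obtain the homomorphism \emph{induced} by $z$, which we denote by $\ind z$. In particular, $\ind f=f$ and $\ind\varnothing$ is the identity. The homomorphism induction theorem and the universal isomorphism theorem now read as follows.

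\begin{theorem}[\cite{GJ19}]\label{thmGJ}
A zigzag $z$ in a noetherian form induces a homomorphism if and only if it is admissible. In this case $\ind z$ does not depend on the choice of the pyramid, and its direct and inverse image maps are given by chasing along $z$ and $z\op$. It is an isomorphism exactly when $z$ is biadmissible.
\end{theorem}

\section{The zigzag law and its consequences}\label{secB}

The following self-dual condition can be imposed on any orean form.
\begin{description}
\item[Zigzag Law] For every zigzag $z$ and every $S\in\Rg z$, we have $zz\op S=S$.
\end{description}
For zigzags of length one this is the lattice isomorphism theorem, which is equivalent to Axiom~2.

\begin{lemma}\label{lemZ}
Every noetherian form satisfies the Zigzag Law.
\end{lemma}

\begin{proof}
Let $ts\op$ be the principal horizontal zigzag of $z$. By (\ref{obsCos}) and (\ref{obsPyr}), $\Rg z=\Rg t$ and $zz\op S=tt\op S$. So it is enough to treat a cosubquotient $t$, which we do by induction on its length. Let $t=xu$, where $x$ is a letter, and let $S\in\Rg t$. Then $x\op S$ lies between $x\op xu\bot=u\bot$ and $x\op xu\top=u\top$. Hence $tt\op S=xuu\op x\op S=xx\op S$. This equals $S$ by Axiom~2, since $S\in\Rg x$.
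\end{proof}

In the rest of this section we work in an orean form satisfying the Zigzag Law. We do not assume Axioms~3--5. Applying the law to $z$ and to $z\op$, we get:
\begin{fact}{obsChi}
$zz\op zS=zS$ for all $S$, and chasing along $z$ restricts to an order isomorphism $\chi_z\colon\Rg z\op\to\Rg z$ whose inverse is $\chi_{z\op}$.
\end{fact}
An equality $\chi_z=\chi_w$ will always include equality of the domains and of the codomains, that is, of the bounds. Since $\chi_z$ preserves end points, we also have:
\begin{fact}{obsEnd}
$zz\op\bot=z\bot$ and $zz\op\top=z\top$. Consequently, $zS=z\bot$ whenever $S\subseteq z\op\bot$, and $zS=z\top$ whenever $z\op\top\subseteq S$.
\end{fact}

\begin{lemma}\label{lemB}
For every zigzag $z\colon X\zto Y$ and every subgroup $S$ of $Y$,
$$S\wedge z\top\;\subseteq\; zz\op S\;\subseteq\; S\vee z\bot.$$
In particular, $zz\op S=S\wedge z\top$ if $z\bot\subseteq S$, and $zz\op S=S\vee z\bot$ if $S\subseteq z\top$.
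\end{lemma}

\begin{proof}
We use induction on the length of $z$, the empty case being trivial. Let $z=wx$, where $x$ is a letter, and put $T=ww\op S$. By (\ref{obsChi}), $w\op T=w\op S$, so $zz\op S=zz\op T$. We claim that
$$T\wedge z\top\subseteq zz\op T\subseteq T\vee z\bot.$$
By duality we may suppose that $x$ is a homomorphism $f$. Then $z\bot=w\bot\subseteq T$, so $T\wedge z\top\in\Rg z$, and
$$T\wedge z\top=zz\op(T\wedge z\top)\subseteq zz\op T=wff\op w\op T\subseteq ww\op T=T.$$
This proves the claim. The required inclusions follow from it, since $S\wedge w\top\subseteq T\subseteq S\vee w\bot$ by induction, and $\Rg z\subseteq\Rg w$. The last sentence of the lemma holds because $zz\op S\in\Rg z$.
\end{proof}

Although $\chi_z$ records only a part of the chasing map, it is compatible with concatenation.

\begin{lemma}\label{lemChi}
If $z,w\colon X\zto Y$ satisfy $\chi_z=\chi_w$, then $\chi_{z\op}=\chi_{w\op}$, and $\chi_{azb}=\chi_{awb}$ for all zigzags $a$ and $b$ for which $azb$ is defined.
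\end{lemma}

\begin{proof}
The first assertion follows from (\ref{obsChi}). Using it, induction and duality, we reduce the second to the comparison of $u=fz$ and $v=fw$ for a homomorphism $f$. Put $I=\Rg z\op=\Rg w\op$. The chasing maps of $u$ and $v$ agree on $I$, and $I$ contains both $\Rg u\op$ and $\Rg v\op$. It is therefore enough to prove that these two ranges coincide. We have $u\op\top=z\op\top=w\op\top=v\op\top$. The subgroup $K=u\op\bot$ lies in $I$, so by (\ref{obsEnd}),
$$vK=uK=u\bot=v\bot.$$
As $K\subseteq v\op\top$, Lemma~\ref{lemB} and (\ref{obsEnd}) give $K\subseteq v\op vK=v\op v\bot=v\op\bot$. By symmetry, $u\op\bot=v\op\bot$.
\end{proof}

We consider two kinds of moves on zigzags.
\begin{itemize}
\item A \emph{composition move} replaces a subword $gf$ by $g\circ f$, replaces a subword $f\op g\op$ by $(g\circ f)\op$, or deletes a letter $1_X$ or $1_X\op$.
\item A \emph{cancellation} replaces $axx\op b$ by $ab$, where $x$ is a letter. It is \emph{harmless} when $axx\op b$ and $ab$ have the same bounds.
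\end{itemize}
Two zigzags are \emph{homotopic}, written $z\simeq w$, when they are joined by a finite chain of composition moves, harmless cancellations and their reverses.

\begin{lemma}\label{lemH}
A harmless cancellation does not change $\chi$. A cancellation which turns an admissible zigzag into an admissible zigzag is harmless.
\end{lemma}

\begin{proof}
Either $xx\op S\subseteq S$ for all $S$, or $S\subseteq xx\op S$ for all $S$. Hence the two zigzags can be named $z$ and $w$ in such a way that $zS\subseteq wS$ and $z\op T\subseteq w\op T$ for all $S$ and $T$. If they have the same bounds and $S\in\Rg z\op$, then
$$wS=wz\op zS\subseteq ww\op zS=zS,$$
and so $\chi_z=\chi_w$. If both are admissible, then (\ref{obsEnd}) and Lemma~\ref{lemB} give
\begin{align*}
w\top&=wz\op z\top\subseteq ww\op z\top\subseteq z\top,\\
z\op\bot&=z\op ww\op\bot\supseteq z\op zw\op\bot\supseteq w\op\bot.
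\end{align*}
Thus all four bounds agree.
\end{proof}

By a \emph{congruence} we mean an equivalence relation $\sim$ on parallel zigzags which is compatible with concatenation and with taking opposites. We call it \emph{absorbing} when it contains the composition moves and
$$uu\op z\sim z\quad\text{whenever}\quad\Rg z\subseteq\Rg u.$$

\begin{lemma}\label{lemA}
Homotopy is an absorbing congruence, and $z\simeq w$ implies $\chi_z=\chi_w$.
\end{lemma}

\begin{proof}
Composition moves do not affect chasing, so the last assertion follows from Lemma~\ref{lemH}. By Lemmas~\ref{lemH} and~\ref{lemChi}, a harmless cancellation stays harmless when we take opposites or attach zigzags at either end. Hence homotopy is a congruence.

If $\Rg z\subseteq\Rg v$, then $vv\op z$ has the same bounds as $z$. Indeed, $vv\op zS=zS$ by the Zigzag Law, while (\ref{obsEnd}) gives $z\op vv\op\bot=z\op v\bot=z\op\bot$, and similarly for $\top$. Now let $\Rg z\subseteq\Rg u$ and $u=vx$, where $x$ is a letter. Then $\Rg z\subseteq\Rg v$ as well, so the cancellation from $vxx\op v\op z$ to $vv\op z$ is harmless. By induction, $uu\op z\simeq z$.
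\end{proof}

Every absorbing congruence has the following property.
\begin{fact}{obsId}
If $\Rg u=\Rg v$, then $uu\op\sim vv\op$. In particular, $uu\op\sim\varnothing$ when $\Rg u=[\bot,\top]$.
\end{fact}
Indeed, absorption gives $uu\op vv\op\sim vv\op$ and $vv\op uu\op\sim uu\op$, and the opposite of the second relation is $uu\op vv\op\sim uu\op$.

\section{Homotopy invariance and an unconditional isomorphism theorem}\label{secC}

In this section we work in a noetherian form. We first relate homotopy to the pyramid.

\begin{lemma}\label{lemP}
Let $\sim$ be an absorbing congruence. Then every zigzag is equivalent under $\sim$ to its principal horizontal zigzag, and $z\sim\ind z$ for every admissible $z$.
\end{lemma}

\begin{proof}
The base triangles and the rule (P1) consist of composition moves and their reverses. For (P2), we have $\Rg(e_2e_1\op)=\Rg(d_2\op d_1)\subseteq\Rg d_2\op$ by (\ref{obsPyr}). So absorption and (\ref{obsId}) give
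$$e_2e_1\op\sim d_2\op d_2e_2e_1\op\sim d_2\op d_1e_1e_1\op\sim d_2\op d_1.$$
The rule (P3) is dual. Finally, for an isomorphism $i$ we have $i\op\sim i\op ii^{-1}\sim i^{-1}$, again by (\ref{obsId}).
\end{proof}

A \emph{ladder} from a zigzag $z$ to a zigzag $z'$ of the same length $k$, with corresponding arrows pointing the same way, is a family $g_0,\dots,g_k$ of homomorphisms from the nodes of $z$ to the corresponding nodes of $z'$, making all squares commute.

\begin{lemma}\label{lemL}
For a ladder between admissible zigzags we have $g_k\circ\ind z=\ind{z'}\circ g_0$.
\end{lemma}

\begin{proof}
The two pyramids have the same shape. We extend the ladder to all their nodes, layer by layer, keeping all squares commutative. Primes will refer to the second pyramid.

In a base triangle, or in a diamond of type (P1), the new nodes are the middle groups of factorizations $m\circ e$ and $m'\circ e'$, and we already have homomorphisms $a,b$ with $b\circ m\circ e=m'\circ e'\circ a$. Then $\Img(b\circ m)=\Img(b\circ m\circ e)\subseteq\Img m'$, so $b\circ m=m'\circ c$ for some $c$. Cancelling the monomorphism $m'$ gives $c\circ e=e'\circ a$.

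In a diamond of type (P2) we already have $g,a_1,a_2$ with $a_i\circ e_i=e_i'\circ g$. Then $d_1'\circ a_1\circ e_1=d_2'\circ a_2\circ e_2$. Since the diamond is a pushout, there is $c$ with $c\circ d_i=d_i'\circ a_i$ for $i=1,2$. The case (P3) is dual.

We obtain a ladder between the principal horizontal zigzags, with ends $g_0$ and $g_k$. Its squares remain commutative when the backward arrows, which are isomorphisms, are inverted. Pasting the squares gives the result.
\end{proof}

\begin{lemma}\label{lemI}
Inserting a letter $1_X$ or $1_X\op$ in an admissible zigzag does not change the induced homomorphism.
\end{lemma}

\begin{proof}
Factorize the inserted identity as $1_X\circ1_X$. In each of (P1)--(P3), if one of the two given homomorphisms is an identity, the replacement can be chosen so that it just moves the identity letter past the other letter. In (P1) this is clear. In (P2), take $d_1=e_2$ and $d_2=1$ if $e_1=1$, and symmetrically if $e_2=1$. The case (P3) is dual. With these choices, all remaining triangles and diamonds can be copied from a pyramid over the original zigzag. The two principal horizontal zigzags then differ only by two identity letters.
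\end{proof}

\begin{theorem}[Homotopy Invariance Theorem]\label{thmH}
Two parallel admissible zigzags induce the same homomorphism if and only if they are homotopic. Moreover, $\ind{wz}=\ind w\circ\ind z$ for consecutive admissible zigzags $z$ and $w$.
\end{theorem}

\begin{proof}
If $\ind z=\ind w$, then $z\simeq w$ by Lemma~\ref{lemP}. For the converse, note that every zigzag homotopic to an admissible one is admissible. So it suffices to consider a single move. Deletion of an identity letter is covered by Lemma~\ref{lemI}. For the other moves we use that lemma to pad the shorter zigzag with identities. The two zigzags are then joined by a ladder which consists of identities except in one place, where it has one of the following forms (the first of which may be read in either direction):
$$\xymatrix@C=24pt{X\ar[r]^{1}\ar@{=}[d] & X\ar[r]^{g\circ f}\ar[d]^{f} & Z\ar@{=}[d]\\ X\ar[r]_{f} & Y\ar[r]_{g} & Z}
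\qquad
\xymatrix@C=24pt{X\ar[r]^{1}\ar@{=}[d] & X\ar[d]^{f} & X\ar[l]_{1}\ar@{=}[d]\\ X\ar[r]_{f} & Y & X\ar[l]^{f}}
\qquad
\xymatrix@C=24pt{Y\ar@{=}[d] & X\ar[l]_{f}\ar[r]^{f}\ar[d]^{f} & Y\ar@{=}[d]\\ Y & Y\ar[l]^{1}\ar[r]_{1} & Y}$$
By Lemma~\ref{lemL}, the induced homomorphisms agree. The last assertion follows, since $wz\simeq\ind w\ind z\simeq\ind w\circ\ind z$.
\end{proof}

We can now remove the hypothesis from the universal isomorphism theorem. That theorem is the case of the next one in which $s$ and $t$ are empty.

\begin{theorem}[Unconditional Isomorphism Theorem]\label{thmU}
For any zigzag $z\colon X\zto Y$ there are cosubquotients $s\colon P\zto X$ and $t\colon Q\zto Y$ with $\Rg s=\Rg z\op$ and $\Rg t=\Rg z$. For any such $s$ and $t$, the zigzag $t\op zs$ induces an isomorphism $\varphi_z\colon P\to Q$, and
$$z\simeq t\varphi_zs\op.$$
The assignment $w\mapsto\varphi_w$ is a bijection from the homotopy classes of zigzags $w\colon X\zto Y$ having the same bounds as $z$ to the isomorphisms $P\to Q$.
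\end{theorem}

\begin{proof}
By (\ref{obsCos}) and (\ref{obsPyr}), the two halves of the principal horizontal zigzag have the required ranges. For any $s$ and $t$ with these ranges, (\ref{obsEnd}) and (\ref{obsCos}) give
$$t\op zs\bot=t\op zz\op\bot=t\op z\bot=t\op t\bot=\bot.$$
The other three bounds are computed in the same way, so $t\op zs$ is biadmissible. By absorption and Lemma~\ref{lemP},
$$z\simeq tt\op zss\op\simeq t\varphi_zs\op.$$
All this applies to every $w$ with the same bounds as $z$, so $\varphi_w$ determines the class of $w$. Conversely, the class of $w$ determines $\varphi_w$ by Theorem~\ref{thmH}. Finally, let $\varphi\colon P\to Q$ be any isomorphism. Then $w=t\varphi s\op$ has the same bounds as $z$ by (\ref{obsCos}), and $t\op ws\simeq\varphi$ by (\ref{obsId}). Hence $\varphi_w=\varphi$.
\end{proof}

We define a \emph{relation} from $X$ to $Y$ to be a homotopy class of zigzags $X\zto Y$. Lemma~\ref{lemA} and Theorem~\ref{thmH} give at once:

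\begin{corollary}\label{corRel}
Relations in a noetherian form compose by concatenation, and constitute a category with an involution satisfying $rr\op r=r$. The category of groups is isomorphic to the subcategory of admissible relations.
\end{corollary}

\section{Completeness of homomorphism induction}\label{secD}

A \emph{realization} of an orean form $L$ is a functor $F$ from its category to the category of a noetherian form, together with lattice isomorphisms $\Sub X\cong\Sub FX$ which commute with direct and inverse images. We treat these isomorphisms as identifications. Applied letter by letter, $F$ takes a zigzag $z$ to a zigzag $Fz$ with the same chasing maps. In particular, it preserves homotopy.

\begin{theorem}[Realization Theorem]\label{thmR}
An orean form $L$ has a realization if and only if it satisfies the Zigzag Law. In this case there are a noetherian form $\NL$ and a realization $\eta$ of $L$ in $\NL$ with the following properties.
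\begin{itemize}
\item[(a)] The assignment $z\mapsto\ind{\eta z}$ is a bijection from the homotopy classes of admissible zigzags $X\zto Y$ of $L$ to the homomorphisms $\eta X\to\eta Y$.
\item[(b)] A subgroup $S$ of $\eta X$ is conormal if and only if $[\bot,S]$ is the range of a zigzag of $L$. It is normal if and only if $[S,\top]$ is such a range.
\item[(c)] Every realization of $L$ is the composite of $\eta$ with a realization of $\NL$.
\end{itemize}
\end{theorem}

\begin{proof}
The Zigzag Law is necessary by Lemma~\ref{lemZ}. Assume that it holds, so that Section~\ref{secB} applies to $L$. We write intervals as $I=[I^-,I^+]$. For every interval $I$ of $\Sub X$ which is a range, choose $u$ with $\Rg u=I$ and put $\eps_I=uu\op$, taking $u=\varnothing$ when $I=\Sub X$. Then $\eps_I\op=\eps_I$, the range of $\eps_I$ is $I$, and $\eps_IS=S$ for $S\in I$. Absorption and (\ref{obsEnd}) give:
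\begin{fact}{obsUnit}
If $\Rg z\op\subseteq I$ and $\Rg z\subseteq J$, where $I$ and $J$ are ranges, then $\eps_Jz\simeq z\simeq z\eps_I$ and
$$zI^-=z\bot,\quad zI^+=z\top,\quad z\op J^-=z\op\bot,\quad z\op J^+=z\op\top.$$
\end{fact}

\emph{The category.} The groups of $\NL$ are the pairs $(X,I)$, where $I$ is a range in $\Sub X$. A homomorphism $(X,I)\to(Y,J)$ is the homotopy class $[z]$ of a zigzag $z\colon X\zto Y$ such that
$$\Rg z\op\subseteq I,\quad\Rg z\subseteq J,\quad z\op\top=I^+,\quad z\bot=J^-.$$
Composition is concatenation. It is well defined: for $[w]\colon(Y,J)\to(Z,K)$ the two inclusions for $wz$ are clear, and (\ref{obsUnit}) gives $wz\bot=wJ^-=K^-$ and $z\op w\op\top=z\op J^+=I^+$. By (\ref{obsUnit}), $[\eps_I]$ is the identity of $(X,I)$.

\emph{Axioms 1 and 2.} Put $\Sub(X,I)=I$. Define the images of $S\in I$ and $T\in J$ along $[z]$ to be $zS$ and $z\op T$. By Lemma~\ref{lemB},
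$$z\op zS=S\vee z\op\bot,\qquad zz\op T=T\wedge z\top.$$
Hence $zS=\chi_z(S\vee z\op\bot)$ and $z\op T=\chi_z^{-1}(T\wedge z\top)$, so by Lemma~\ref{lemA} the two maps depend only on $[z]$. They are evidently functorial, and the displayed formulas show that they form a Galois connection. By (\ref{obsUnit}), $\Ker[z]=z\op\bot$ and $\Img[z]=z\top$, so the same formulas give Axiom~2.

\emph{Axiom 3.} If $A\in J$ is the image of $[z]$, then $[J^-,A]=\Rg z$. Conversely, if $J'=[J^-,A]$ is a range, then
$$\iota_A=[\eps_{J'}]\colon(Y,J')\to(Y,J)$$
is a homomorphism with image $A$. Thus $A$ is conormal exactly when $[J^-,A]$ is a range. Together with its dual, this will give (b). By the definition of homomorphisms, a class $[w]$ is a homomorphism into $(Y,J')$ if and only if it is a homomorphism into $(Y,J)$ with image contained in $A$. Composition with $\iota_A$ does not change such a class, by (\ref{obsUnit}). This is the universal property of $\iota_A$. Dually, for a normal $B\in I$, the interval $I'=[B,I^+]$ is a range and $\pi_B=[\eps_{I'}]\colon(X,I)\to(X,I')$ is the associated projection.

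\emph{Axiom 4.} Given $[z]\colon(X,I)\to(Y,J)$, put $I'=\Rg z\op$ and $J'=\Rg z$. By (\ref{obsUnit}), $[z]$ is the composite
$$\xymatrix@C=40pt{(X,I)\ar[r]^{[\eps_{I'}]} & (X,I')\ar[r]^{[z]} & (Y,J')\ar[r]^{[\eps_{J'}]} & (Y,J).}$$
The outer arrows are $\pi_{\Ker[z]}$ and $\iota_{\Img[z]}$. The middle one has inverse $[z\op]$, since $z\op z\simeq\eps_{I'}$ and $zz\op\simeq\eps_{J'}$ by (\ref{obsId}).

\emph{Axiom 5.} Let $A_1$ and $A_2$ be conormal in $(Y,J)$, so that the intervals $J_i=[J^-,A_i]$ are ranges. By Lemma~\ref{lemB},
$$\Rg(\eps_{J_1}\eps_{J_2})=[\eps_{J_1}J^-,\eps_{J_1}A_2]=[J^-,A_1\wedge A_2].$$
So $A_1\wedge A_2$ is conormal. The other half of the axiom is dual.

Thus $\NL$ is noetherian. Put $\eta X=(X,\Sub X)$ and $\eta f=[f]$. The composition moves make $\eta$ a functor, and it is then a realization satisfying (b).

\emph{Property (a).} By definition, the homomorphisms $\eta X\to\eta Y$ are the classes of admissible zigzags. We must check that $\ind{\eta z}=[z]$. For a zigzag $\zeta\colon(X,I)\zto(Y,J)$ of $\NL$, let $|\zeta|$ be the zigzag of $L$ obtained by replacing each letter $[u]$ by $u$ and each letter $[u]\op$ by $u\op$. For empty $\zeta$, put $|\zeta|=\eps_I$. Then $\Rg|\zeta|\op\subseteq I$ and $\Rg|\zeta|\subseteq J$. Up to homotopy, $|\zeta|$ is well defined, and by (\ref{obsUnit}) it respects concatenation, opposites and composition moves. On $I$, chasing along $\zeta$ is the same as chasing along $|\zeta|$, so $\Rg\zeta=\Rg|\zeta|$ by (\ref{obsUnit}). It follows from Lemma~\ref{lemA} that the relation $|\zeta|\simeq|\zeta'|$ is an absorbing congruence on the zigzags of $\NL$. Lemma~\ref{lemP}, applied to this congruence and to $\eta z$, gives $z\simeq|\ind{\eta z}|$, which is the required equality.

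\emph{Property (c).} Let $F$ be a realization of $L$. A range $I$ in $\Sub X$ is also a range in $\Sub FX$. By Theorem~\ref{thmU}, we can choose a cosubquotient $s_I\colon P_I\zto FX$ with range $I$, taking $s_I=\varnothing$ when $I=\Sub X$. For $[z]\colon(X,I)\to(Y,J)$, the zigzag $s_J\op(Fz)s_I$ is admissible by (\ref{obsUnit}) and (\ref{obsCos}). Put
$$\Phi(X,I)=P_I,\qquad\Phi[z]=\ind{s_J\op(Fz)s_I}.$$
By Theorem~\ref{thmH} this is well defined. By the same theorem it is a functor, because $s_Js_J\op(Fz)\simeq Fz$ and $s_I\op(F\eps_I)s_I\simeq s_I\op s_I\simeq\varnothing$. The isomorphisms $\chi_{s_I}\colon\Sub P_I\to I$ commute with direct and inverse images, by Theorem~\ref{thmGJ} and the Zigzag Law. So $\Phi$ is a realization, and $\Phi\circ\eta=F$.
\end{proof}

To state completeness we must say what counts as a homomorphism theorem. Fix a small category $D$. A \emph{diagram} of shape $D$ is a functor $F$ from $D$ to the category of any noetherian form. Its \emph{pattern} is the orean form on $D$ given by the lattices $\Sub FX$ and the image maps between them. Thus a diagram is a realization of its pattern.

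A \emph{hypothesis} is any isomorphism-invariant property of orean forms on $D$, and a diagram satisfies it when its pattern does. We call a hypothesis \emph{multiplicative} when it is preserved by products of arbitrary set-indexed families of orean forms on $D$, lattices and image maps being formed componentwise. For example, a hypothesis is multiplicative if it says that certain subgroups satisfy a list of inclusions between expressions built with $\bot$, $\top$, meets, joins, and direct and inverse images.

The classical hypotheses are all of this kind. Commutativity is recorded in $D$. Exactness, and being an embedding or a projection, are conditions on kernels and images. To say that a subgroup is normal or conormal, we add to $D$ an arrow having it as its kernel or image. A subquotient $A/B$ of a group $G$ is introduced by two arrows $A/B\leftarrow A\to G$ with prescribed kernels and images.

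Given objects $X$ and $Y$ of $D$, a \emph{conclusion} is a set of inclusions between expressions built from $\bot$ and $\top$ by meets, joins, and images along the arrows of $D$ and along one extra arrow $h\colon X\to Y$. For instance, $\Ker h\subseteq\bot$ and $\top\subseteq\Img h$ say together that $h$ is an isomorphism. Exactness at the two ends of a connecting homomorphism is another example.

\begin{theorem}[Completeness Theorem]\label{thmC}
For a hypothesis $H$ and a conclusion $C$, the following are equivalent.
\begin{itemize}
\item[(i)] For every diagram $F$ satisfying $H$, some homomorphism $FX\to FY$ satisfies $C$.
\item[(ii)] For every diagram $F$ satisfying $H$, there is a zigzag $z\colon X\zto Y$ of $D$ such that $Fz$ is admissible and $\ind{Fz}$ satisfies $C$.
\end{itemize}
If these hold and $H$ is multiplicative, then the same zigzag $z$ can be used for all $F$.
\end{theorem}

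\begin{proof}
Clearly (ii) implies (i). Assume (i), and let $L$ be the pattern of a diagram $F$ satisfying $H$. The realization $\eta$ of Theorem~\ref{thmR} is a diagram with the same pattern, so it satisfies $H$. Hence some $h\colon\eta X\to\eta Y$ satisfies $C$. By Theorem~\ref{thmR}(a), $h=\ind{\eta z}$ for an admissible zigzag $z$ of $L$. The homomorphisms $h$ and $\ind{Fz}$ have the same image maps, namely the chasing maps of $z$ and $z\op$. So $\ind{Fz}$ satisfies $C$.

Now let $H$ be multiplicative, and suppose that each zigzag $z\colon X\zto Y$ of $D$ fails to be as in (ii) for some diagram satisfying $H$. Choose the pattern $L_z$ of such a diagram. The product of all the $L_z$ satisfies $H$ and the Zigzag Law, so it is the pattern of a diagram, by Theorem~\ref{thmR}. By (ii), some $z$ is admissible in the product and has chasing maps satisfying $C$. Both properties pass to each factor, and in particular to $L_z$. This is a contradiction.
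\end{proof}

\begin{corollary}[Universality Theorem]\label{corU}
A hypothesis $H$ implies $FX\cong FY$ in all noetherian forms if and only if, in every diagram satisfying $H$, some zigzag $X\zto Y$ of $D$ is biadmissible. For multiplicative $H$, this happens if and only if a single zigzag of $D$ is biadmissible in all diagrams satisfying $H$.
\end{corollary}

Notice that the zigzag uses only the arrows of $D$, that is, those needed to state the theorem. Any auxiliary groups that a proof may have introduced can be eliminated. The same is true for proofs of equalities.

\begin{theorem}[Coherence Theorem]\label{thmCoh}
Let $z$ and $w$ be parallel zigzags of $D$ which are admissible in every diagram satisfying a hypothesis $H$. The following are equivalent.
\begin{itemize}
\item[(i)] $\ind{Fz}=\ind{Fw}$ for every diagram $F$ satisfying $H$.
\item[(ii)] For every diagram $F$ satisfying $H$, the zigzags $z$ and $w$ are joined in $D$ by a chain of composition moves, cancellations and their reverses, all of whose terms are admissible in $F$.
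\end{itemize}
If these hold and $H$ is multiplicative, then the same chain can be used for all $F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemH}, a chain as in (ii) is the same thing as a homotopy between $z$ and $w$ in the pattern $L$ of $F$. Such a homotopy gives $Fz\simeq Fw$, and so (ii) implies (i) by Theorem~\ref{thmH}. Conversely, (i) applied to $\eta$ gives $\ind{\eta z}=\ind{\eta w}$, so $z\simeq w$ in $L$ by Theorem~\ref{thmR}(a). The last assertion follows by the product argument used for Theorem~\ref{thmC}, with the factors now indexed by the chains from $z$ to $w$.
\end{proof}

\section{Classical relations and canonical isomorphisms}\label{secE}

We first check that our relations are the usual ones for group-like structures. In a regular category, let $\rho z$ be the composite of the graphs and opposite graphs given by the letters of a zigzag $z$. Recall that $\rho$ respects composition moves, and that $\rho(m\op m)$ and $\rho(ee\op)$ are identities when $m$ is a monomorphism and $e$ is a regular epimorphism. For a commutative square $f\circ p=g\circ q$, we have $\rho(qp\op)=\rho(g\op f)$ if the comparison morphism to the pullback of $f$ and $g$ is a regular epimorphism. In a Barr-exact Mal'tsev category this is the case for every pushout of two regular epimorphisms \cite[Theorem~5.7]{CKP93}.

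\begin{theorem}\label{thmRel}
Consider a noetherian form over a Barr-exact Mal'tsev category, whose embeddings are all the monomorphisms, and in which inverse images of conormal subgroups are conormal. Then $\rho$ induces an isomorphism from the category of Corollary~\ref{corRel} to the category of internal relations.
\end{theorem}

\begin{proof}
Comparing the two factorizations of a morphism, we see that projections are the same as regular epimorphisms. An internal relation with legs $p$ and $q$ equals $\rho(qp\op)$. So it remains to show that $z\simeq w$ if and only if $\rho z=\rho w$. Write $z\equiv w$ when both hold; this is a congruence. By Lemma~\ref{lemP} and the facts just recalled, every zigzag is equivalent under $\equiv$ to its principal horizontal zigzag.

Let $e$ be a projection and $m$ an embedding with the same codomain. Let $m'$ be an embedding associated to the conormal subgroup $e\op\Img m$. Then $\Img(e\circ m')=\Img m$, so $e\circ m'=m\circ e'$ for a projection $e'$. This square is a pullback, by the universal property of $m'$. Also $\Rg(e\op m)\subseteq\Rg m'$, and so
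$$e\op m\simeq m'm'^{\ast}e\op m\simeq m'e'^{\ast}m\op m\simeq m'e'^{\ast}.$$
Thus $e\op m\equiv m'e'^{\ast}$. Applying this repeatedly to the two halves of the principal horizontal zigzag, we may suppose that
$$z=me\op dn\op,\qquad w=m_1e_1\op d_1n_1\op,$$
where $m,n,m_1,n_1$ are embeddings and $d,e,d_1,e_1$ are projections.

The bounds of $z$ determine the pair $(m,e)$ up to isomorphism, since $z\top=\Img m$ and $z\bot=m\Ker e$. So does $\rho z$: it is given by the pullback of $d$ and $e$, so that $m$ is the image of its second leg, while $\rho(m\op zz\op m)=\rho(e\op e)$ is the kernel pair of $e$. The same applies to $(n,d)$. Hence, if either $z\simeq w$ or $\rho z=\rho w$, then $w\equiv me\op\varphi dn\op$ for an automorphism $\varphi$ of the middle node of $z$. Now $em\op wnd\op\equiv\varphi$ and $em\op znd\op\equiv\varnothing$. So $\varphi$ is the identity, by Theorem~\ref{thmH} in the first case, and because a morphism is determined by its graph in the second. In both cases $z\equiv w$.
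\end{proof}

This applies to all semi-abelian categories, where every subobject is conormal. It also applies to rings with identity, with additive subgroups as subgroups, since inverse images of subrings are subrings.

Next, we give a case in which the chain required by the Coherence Theorem can always be found. Call a diagram \emph{distributive} when the subgroups obtained from $\bot$ and $\top$ by meets, joins and images along its arrows form a distributive lattice at each object of $D$.

\begin{theorem}\label{thmD}
In the pattern of a distributive diagram, two parallel zigzags with the same bounds are homotopic whenever they can be reduced to a common zigzag by arbitrary cancellations. Moreover, every cancellation in a biadmissible zigzag of this pattern is harmless.
\end{theorem}

\begin{proof}
Restricting the pattern to the distributive lattices just described preserves the Zigzag Law and all bounds, and hence does not affect homotopy. After this restriction, Lemma~\ref{lemB} and distributivity give
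$$zz\op S=(S\wedge z\top)\vee z\bot$$
for every $z$. Since $zS=\chi_z(z\op zS)$, it follows that all chasing maps preserve binary meets and joins.

Let $I=\Rg z\op$ and $J=\Rg z$, so that $z\simeq\eps_Jz\eps_I$ by (\ref{obsUnit}). We claim that all cancellations in any sequence performed within the middle factor are harmless. By induction, each is applied to a zigzag $u=axx\op b$ with $\Rg u=J$, $\Rg u\op=I$, $\Rg a\subseteq J$ and $\Rg b\op\subseteq I$. We have
$$uS=(abS\wedge ax\top)\vee ax\bot,$$
and all terms here lie in $J$. Taking $S=\bot$ shows that $ax\bot=J^-$. Then taking $S=\top$ shows that $ax\top=J^+$. Hence $uS=abS$ for all $S$. The same argument applies to $u\op$, which proves the claim.

If $z$ and $w$ have the same bounds and both reduce to $r$, we get $z\simeq\eps_Jr\eps_I\simeq w$. For biadmissible $z$, both $\eps_I$ and $\eps_J$ are empty, so the claim gives the last assertion.
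\end{proof}

Recall that $B\vartriangleleft A$ means that $B\subseteq A$, that $A$ is conormal, and that $\iota_A\op B$ is normal. The embedding $\iota=\iota_A$ and the projection $\pi$ with kernel $\iota\op B$ then give a cosubquotient $s=\iota\pi\op\colon A/B\zto G$. For two such cosubquotients $s_0$ and $s_1$, an isomorphism induced by $s_1\op s_0$ is called \emph{canonical}. The following extends to noetherian forms the sufficiency part of Grandis's coherence theorem for exact categories \cite{G12}.

\begin{corollary}
Let $B_i\vartriangleleft A_i$, for $i=0,1,2$, all lie in a distributive sublattice of $\Sub G$. Then a composite of canonical isomorphisms $A_0/B_0\to A_1/B_1\to A_2/B_2$ is canonical.
\end{corollary}

\begin{proof}
Adjoin $\bot$ and $\top$ to the sublattice, and call the resulting distributive lattice $\Lambda$. In the diagram formed by $s_0,s_1,s_2$, the lattices $\Lambda$, $\iota_i\op\Lambda$ and $\pi_i\iota_i\op\Lambda$ are isomorphic to intervals of $\Lambda$ and are closed under chasing, by Axiom~2. So the diagram is distributive. By Theorem~\ref{thmD}, $s_2\op s_1s_1\op s_0\simeq s_2\op s_0$. Now apply Theorem~\ref{thmH}.
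\end{proof}

\section{Concluding remarks}

One might hope that Corollary~\ref{corU} remains true when validity is required only for ordinary groups. It does not. Consider four projections
$$\xymatrix@R=10pt{ & A & \\ G\ar[ur]^{p}\ar[dr]_{q} & & G'\ar[ul]_{p'}\ar[dl]^{q'}\\ & B & }$$
with the hypothesis that $\Ker p$ and $\Ker q$ are complements of each other, and so are $\Ker p'$ and $\Ker q'$. For ordinary groups this implies $G\cong A\times B\cong G'$. Apart from identities, any zigzag $z\colon G\zto G'$ in this diagram starts with $p$ or $q$, so $z\op\bot$ contains $\Ker p$ or $\Ker q$. When $A$ and $B$ are non-trivial, no such zigzag is biadmissible. By Corollary~\ref{corU}, this uniqueness of internal direct products is therefore not a consequence of Axioms~1--5.

The Zigzag Law does not follow from Axioms~1--4. Let $P=\{\bot,a,b,c,\top\}$ be the pentagon lattice, with $a\subset c$. Take the category whose non-identity arrows are
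$$\xymatrix{W\ar[r]^{m} & X & Y\ar[l]_{e}\ar[r]^{d} & Z.}$$
Give these objects the lattices $[\bot,c]$, $P$, $P\times\{0,1\}$ and $[b,\top]\times\{0,1\}$, respectively, and put $mS=S$, $e(S,i)=S$ and $d(S,i)=(S\vee b,i)$. Axioms~1--4 hold, with $m$ an embedding and with $e$ and $d$ projections having incomparable kernels. For $z=de\op m$ we have $\Rg z\op=\Sub W$, but $z\op za=c$. So this form has no realization.

Theorem~\ref{thmR} supplies the induced homomorphisms for any form satisfying the Zigzag Law, by enlarging the form. If no enlargement is allowed, one may ask for a weaker replacement of Axiom~5 which is exactly equivalent, given Axioms~1--4, to the statement that the end nodes of every biadmissible zigzag are isomorphic. No first-order sentence has this property. For even $k\geq4$, consider the category
$$X_0\leftarrow X_1\to X_2\leftarrow X_3\to\cdots\leftarrow X_{k-1}\to X_k.$$
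Let $\Sub X_i$ be the power set of $U_i$, where $U_0=U_k=\{0\}$, $U_i=\{0,i\}$ for odd $i$, and $U_i=\{0,i-1,i+1\}$ otherwise. Let the direct image along an arrow $X_i\to X_j$ be $S\mapsto S\cap U_j$. Axioms~1--4 hold: the two outer arrows are projections, the others are embeddings, and two of these embeddings with a common codomain have incomparable images. By induction, $z\top\setminus z\bot$ is the intersection of the sets $U_i$ visited by $z$. So the ends of a biadmissible zigzag carry the same set, and they coincide if its length is less than $k$. However, the direct zigzag from $X_0$ to $X_k$ is biadmissible, and these objects are not isomorphic. By compactness, a sentence of the desired kind would follow from the instances of bounded length, which these examples rule out.

On the other hand, the search for a zigzag in a fixed finite pattern is finite. Label each node of a biadmissible zigzag by its object and by the four subgroups obtained by chasing $\bot$ and $\top$ to it from the two ends. If two nodes have the same label, the part between them can be removed without affecting the bounds. So if there is a biadmissible zigzag between two given objects, there is one of length less than $\sum_X|\Sub X|^4$. In particular, it is decidable whether a finite pattern forces two objects to be isomorphic.

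Several of the ideas used above have a long history. For ordinary groups, the description of relations in Theorem~\ref{thmU} is Goursat's lemma, whose connection with isomorphism theorems was developed by Lambek \cite{L58}. Treating backward arrows as formal adjoints, and comparing zigzags by ladders, is close to the construction of Dawson, Par\'e and Pronk \cite{DPP03}. The passage from homotopy classes to $\NL$ splits symmetric idempotents and then selects the maps. This device is familiar from allegories \cite{FS90} and from Grandis's work on exact categories and their universal models \cite{G85,G12}, which is the closest predecessor of Sections~\ref{secD} and~\ref{secE}; for distributivity in a non-commutative setting, see also \cite{BG07}. In an exact category the lattices are modular, and all subgroups are both normal and conormal. Here these assumptions are not available, and Lemmas~\ref{lemB} and~\ref{lemChi} take their place.

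\end{document}
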